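\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\A{\mathcal A}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\H{\mathcal H}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\O{\mathcal O}
\def\P{\mathcal P}
\def\S{\mathcal S}
\def\T{\mathcal T}
\def\U{\mathcal U}
\def\g{\mathfrak g}
\def\CC{\mathbb C}
\def\HH{\mathbb H}
\def\ZZ{\mathbb Z}
\def\p{\partial}
\def\w{\wedge}
\def\Sym{\operatorname{Sym}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Vect{\operatorname{Vect}}
\def\Map{\operatorname{Map}}
\def\Lie{\operatorname{Lie}}

\title[Eichler--Shimura in all genera]
{Cotangent lines and pentagonal numbers. \\ Eichler--Shimura in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On the moduli space of smooth pointed curves, the products of universal cotangent lines with pentagonal exponents form a complex of differential operators. We find its cohomology sheaves, and show that its hypercohomology is the singular cohomology of the moduli space of punctured curves carrying two continuous vector fields with no common zeros. This ties the line bundles of quantum K-theory to the cohomology of mapping class groups in every genus.
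\end{abstract}

\maketitle

\section*{Introduction}

The K-theoretic GW-invariants of the point \cite{Lee} are the Euler characteristics of the line bundles $L_1^{h_1}\cdots L_n^{h_n}$ on the Deligne--Mumford spaces. Givental's quantum Riemann--Roch theorem \cite{Gi} reduces these numbers to intersection theory. Like any Riemann--Roch formula, it gives only the alternating sum of the dimensions, and does not say what the cohomology groups mean.

For $g=n=1$ their meaning is classical. Sections of $L^h$ are modular forms. The derivative of order $k+1$ defines an operator $L^{-k}\to L^{k+2}$ whose sheaf of solutions is the $k$th symmetric power of the homology of the elliptic curve. Hence modular forms compute the cohomology of $SL_2(\ZZ)$ with coefficients in the symmetric powers. This is the Eichler--Shimura theory.

We prove a theorem of the same kind for all $g$ and all $n\geq 1$. It is again the symmetric powers that appear. Although the dimension of the moduli space grows, no bundles other than products of cotangent lines are needed, and the exponents do not depend on the genus.

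\medskip

Let $\M=\M_{g,n}$, where $n\geq 1$ and $2g-2+n>0$, be the moduli stack of {\em smooth} pointed curves $(C;p_1,\dots,p_n)$. Let $\Gamma$ be its fundamental group, the mapping class group. We write $\Sigma$ for the punctured curve $C\setminus\{p_1,\dots,p_n\}$, and $H$ for the local system with the fibers $H_1(\Sigma;\CC)$. For $m\in\ZZ$, let $h(m)=m(3m-1)/2$ be Euler's pentagonal number. Put
\[ \P^k:=\bigoplus_{|m_1|+\dots+|m_n|=k} L_1^{h(m_1)}\cdots L_n^{h(m_n)}. \]
In Section 1 we define algebraic differential operators which turn these bundles into a complex $\P$, the {\em pentagonal complex}. For $n=1$ it reads
\[ \O\to L\oplus L^2\to L^5\oplus L^7\to L^{12}\oplus L^{15}\to L^{22}\oplus L^{26}\to\cdots \]
It can be twisted by any flat bundle.

On the topological side, let $\S\to\M$ be the bundle whose fiber consists of all pairs of continuous vector fields on $\Sigma$ with no common zeros. The fiber is homotopy equivalent to $\Map(\Sigma,S^3)$.

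\vspace{3mm}

{\tt Main Theorem.} {\em
(a) In the analytic topology, the cohomology sheaves of the pentagonal complex are
\[ \H^1(\P)=0,\qquad \H^{2k}(\P)\cong\H^{2k+3}(\P)\cong\Sym^kH\quad (k\geq 0). \]

(b) Let $U$ be a finite-dimensional complex representation of $\Gamma$, and $\U$ the corresponding algebraic flat bundle on $\M$ with regular singularities. Then
\[ \HH^*(\M;\P\otimes\U)\cong H^*(\S;U), \]
where the hypercohomology may be taken either algebraically or analytically.}

\vspace{3mm}

{\tt Corollary.} {\em There are two first quadrant spectral sequences with the same limit, which is finite-dimensional in each degree:
\[ E_1^{k,i}=H^i(\M;\P^k\otimes\U)\qquad\text{and}\qquad E_2^{i,j}=H^i(\Gamma;\H^j(\P)\otimes U). \]
In particular, $H^i(\Gamma;U)$ maps to $\HH^i(\M;\P\otimes\U)$ isomorphically for $i\leq 1$ and injectively for $i=2$.}

\vspace{3mm}

Some comments on the scope and the sources of the theorem are in order.

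1. The theorem falls short of computing the individual cohomology groups behind the invariants of \cite{Gi}. It concerns the open moduli space, and we prove nothing about the cohomology of $\P$ along the boundary. Nor do we determine the differentials of the two spectral sequences, or treat targets other than the point.

2. Two substantial results are quoted rather than proved. One is the resolution of the trivial representation of the Witt algebra by Verma modules, due to Rocha-Caridi and Wallach \cite{RW} and to Feigin and Fuchs \cite{FF}. The pentagonal numbers in it go back to Goncharova \cite{Go}. The other is the computation by Hennion and Kapranov \cite{HK} of the cohomology of algebraic vector fields on an affine variety. For open Riemann surfaces, its analytic counterpart is due to Kawazumi \cite{Ka}; see also \cite{Fe}.

3. The passage from Witt modules to $\D$-modules on $\M$ is the Virasoro uniformization and localization of \cite{ADKP, BS, Ko}; see \cite{BZF} and \cite[Chapter 17]{FB}. For moduli of principal bundles, sheaf cohomology was related to Lie algebra cohomology on the punctured curve by Teleman \cite{Te}. What we add is the computation of the localized resolution, first locally on $\M$ and then globally.

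4. Localization is not an exact functor, and $\P$ is {\em not} a resolution of the constant sheaf. The symmetric powers of $H$ measure this failure.

\medskip

The complex is constructed in Section 1. In Section 2 we reduce the theorem to three propositions, which are proved in Sections 3--6. Section 7 spells out the case of modular forms.

\section{The pentagonal complex}

Let $W=\CC((z))\p_z$, $e_k=z^{k+1}\p_z$, and $W_0=z\CC[[z]]\p_z$. For an integer $h$, the {\em Verma module} $V_h$ is induced from the line on which $e_0$ acts by $-h$ and all $e_k$ with $k>0$ act by $0$. This line is the $h$th power of the tangent line to the formal disk at the origin.

\medskip

{\tt Theorem A} (\cite{RW, FF}). {\em There is an exact sequence of $W$-modules
\[ \cdots\to V_{h(k)}\oplus V_{h(-k)}\to\cdots\to V_5\oplus V_7\to V_1\oplus V_2\to V_0\to\CC\to 0. \]}

We fix such a sequence. Its $n$th tensor power resolves the trivial module over $W^n$ by sums of the modules $V_{\mathbf h}=V_{h_1}\otimes\cdots\otimes V_{h_n}$. We write $L^{\mathbf h}$ for $L_1^{h_1}\cdots L_n^{h_n}$.

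Let $S\to\M$ be a small affine \'etale chart. Let $\O$, $T_S$ and $\D$ denote its functions, vector fields and differential operators, and let $\pi:\C\to S$ be the family of curves. The complement $\C^\circ$ of the marked sections is affine, and is smooth over $S$.

Denote by $\A$ the space of regular vector fields on $\C^\circ$ which project to vector fields on $S$, and by $\g\subset\A$ the subspace of vertical ones:
\[ 0\to\g\to\A\to T_S\to 0. \]
Thus $\A$ is a Lie algebroid on $S$, and $\g$ is a Lie algebra over $\O$ whose fibers are the algebras $\Vect(\Sigma)$ of regular vector fields.

Choose formal coordinates $z_i$ along the marked sections. Near the $i$th section, a field $u\in\A$ with the projection $\bar u\in T_S$ has the expansion $\bar u+u(z_i)\p_{z_i}$, where $u(z_i)\in\O((z_i))$. Each vector of $V_{\mathbf h}$ is killed by the $e_k$ with large $k$. Therefore $\A$ acts on $V_{\mathbf h}\otimes\O$: the term $\bar u$ differentiates the second factor, and the terms $u(z_i)\p_{z_i}$ act $\O$-linearly through $W^n$.

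Since the $h_i$ are integers, the action of $W_0^n$ integrates to the group of changes of the coordinates. These changes intertwine the actions of $\A$ written in different coordinates; this is the usual twisting of a Harish-Chandra module \cite[Chapter 17]{FB}. We obtain an $\A$-module $V_{\mathbf h}^{\flat}$ which does not depend on the $z_i$. Its highest weight line is the bundle $L^{-\mathbf h}$.

\medskip

{\tt Lemma 1.} {\em The natural map $U(\A)\otimes_\O L^{-\mathbf h}\to V_{\mathbf h}^\flat$ is an isomorphism. Here $U(\A)$ is the enveloping algebra of the Lie algebroid.}

\medskip

{\tt Proof.} Put $T'=T_{\C/S}(-\sum p_i)$. Since $\pi_*T'=0$, the \v{C}ech complex formed by $\C^\circ$ and the formal disks gives an exact sequence
\[ 0\to\g\to (W/W_0)^n\otimes\O\to R^1\pi_*T'\to 0. \]
Consider the map
\[ \A\to(W/W_0)^n\otimes\O,\qquad u\mapsto \big(u(z_i)\p_{z_i}\big)_{i=1}^n. \]
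It compares two lifts of $\bar u$: one on $\C^\circ$, and one on the disks, tangent to the marked sections. So it induces the identity on $\g$, and the Kodaira--Spencer map $T_S\to R^1\pi_*T'$ on the quotients. The latter is invertible because $S$ is \'etale over $\M$. Hence $\A\cong(W/W_0)^n\otimes\O$. In particular, $\A$ and $\g$ are projective over $\O$.

By the Poincar\'e--Birkhoff--Witt (PBW) theorem for Lie algebroids \cite{Ri}, the graded module associated with the source of our map is $\Sym\A\otimes L^{-\mathbf h}$. For the target it is $\Sym\big((W/W_0)^n\big)\otimes L^{-\mathbf h}$, on which $u$ acts as the multiplication by its image in $(W/W_0)^n\otimes\O$. The graded map is therefore invertible. $\Box$

\medskip

Let $B_\bullet\to\O$ be the resolution obtained by applying $\flat$ to the $n$th power of the sequence in Theorem A. A $\D$-module $E$ is an $\A$-module through the projection $\A\to T_S$. By Lemma 1, $\Hom_\A(V_{\mathbf h}^\flat,E)=L^{\mathbf h}\otimes E$. We define
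\[ \P\otimes E:=\Hom_\A(B_\bullet,E),\qquad \P:=\P\otimes\O. \]
In local trivializations of the $L_i$, the differentials of $B_\bullet$ are matrices over $U(\A)$, and those of $\P$ are their images in $\D$. The construction is compatible with changes of the chart, and so defines a complex on $\M$.

\section{Formulation of the results}

Put $\Delta_\bullet:=B_\bullet/\g B_\bullet$. By PBW, $U(\A)/\g U(\A)=\D$. Thus $\Delta_\bullet$ consists of finite sums of the locally free $\D$-modules $\D\otimes L^{-\mathbf h}$, and
\[ \P\otimes E=\Hom_\D(\Delta_\bullet,E). \]

Let $N_j=H_j(\g;\O)$ be the homology of the Chevalley--Eilenberg complex $\w^\bullet_\O\g$. The adjoint action of $\A$ on this complex is trivial in homology on $\g$, and so gives an action of $T_S$ on $N_j$.

\medskip

{\tt Proposition 1.} {\em $H_j(\Delta_\bullet)\cong N_j$, compatibly with the actions of $\O$ and $T_S$.}

\medskip

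Let $H_{dR}$ be the bundle with the fibers $H^1_{dR}(\Sigma)$, equipped with the Gauss--Manin connection. The flat sections of its dual form the local system $H$.

\medskip

{\tt Proposition 2.} {\em Each $N_j$ is a vector bundle of finite rank, with the fibers $H_j(\Vect(\Sigma))$. As a bundle of graded algebras with a connection,
\[ \bigoplus_j N_j^*\cong\Sym(H_{dR}^*)\otimes\w[\xi], \]
where $H_{dR}^*$ is placed in degree $2$, and $\xi$ is a flat section of degree $3$ defined on all of $\M$.}

\medskip

Part (a) of the Main Theorem follows. Indeed, for a flat bundle $N$, the sheaves $\mathcal{E}xt^i_\D(N,\O^{an})$ vanish for $i>0$ by the Poincar\'e lemma. So $\H^j(\P)$ is the sheaf of flat sections of $N_j^*$.

The same two propositions give, both algebraically and analytically, a spectral sequence
\[ E_2^{i,j}=\Ext^i_\D(N_j,\U)=H^i_{dR}(\M;N_j^*\otimes\U)\ \Longrightarrow\ \HH^{i+j}(\M;\P\otimes\U). \]
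The Gauss--Manin connection has regular singularities. By Deligne's comparison theorem \cite{De}, applied on a finite \'etale Galois cover of $\M$ by a variety, the algebraic and analytic $E_2$-terms coincide, and are equal to $H^i(\Gamma;\H^j(\P)\otimes U)$. Hence the two kinds of hypercohomology agree. This also gives the second spectral sequence of the Corollary. The first comes from the filtration of $\P$ by degree, and the assertion about $i\leq 2$ follows from $\H^0(\P)=\CC$ and $\H^1(\P)=0$.

For part (b), we regard analytic sheaves on $\M$ as $\Gamma$-equivariant sheaves on the Teichm\"uller space $\T$. Let $\rho:\tilde\S\to\T$ be the pull-back of $\S$.

\medskip

{\tt Proposition 3.} {\em The complexes $\P$ and $R\rho_*\CC$ on $\T$ are $\Gamma$-equivariantly quasi-isomorphic.}

\medskip

Tensoring with $U$ and taking equivariant hypercohomology, we obtain part (b).

\section{Localization}

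Consider the double complex $\w^p_\O\g\otimes_\O B_q$, with the Chevalley--Eilenberg differential in the $p$-direction.

The modules $\w^p\g$ are projective over $\O$, and $B_\bullet$ resolves $\O$. So the total complex maps quasi-isomorphically onto $\w^\bullet\g$.

On the other hand, lift a basis of $T_S$ to $\A$. By PBW, the ordered monomials in the lifts form a basis of $U(\A)$ as a left module over $U_\O(\g)$. By Lemma 1, each $B_q$ is then free over $U_\O(\g)$, and has no higher $\g$-homology. So the total complex also maps quasi-isomorphically onto $B_\bullet/\g B_\bullet=\Delta_\bullet$.

The Lie algebra $\A$ acts on the double complex by the Leibniz rule, and both maps commute with this action. This completes the proof of Proposition 1.

\section{Cocycles}

In this section $\Sigma$ is a single curve. Lie algebra cochains are arbitrary alternating multilinear forms, with no continuity condition.

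The {\em Wronskian} of three vector fields $f_i\p_z$ is the determinant formed by $f_i$, $f_i'$ and $f_i''$. It is a function on $\Sigma$, independent of the coordinate. Its value at a point $x\in\Sigma$ is a $3$-cocycle $\xi_x$ on $\Vect(\Sigma)$. It is the pull-back, under the Taylor expansion at $x$, of the Gelfand--Fuks generator of the cohomology of formal vector fields, which is that of $S^3$.

\medskip

{\tt Theorem B} (the case of curves in \cite{HK}). {\em There is an isomorphism of graded algebras
\[ H^*(\Vect(\Sigma);\CC)\cong H^*(\Map(\Sigma,S^3);\CC), \]
under which the Taylor expansion at a point corresponds to the evaluation of maps at this point.}

\medskip

In \cite{HK}, the space on the right appears as the space of sections of an $S^3$-bundle associated with the tangent bundle. In our case this bundle is trivial, because $\Sigma$ is homotopy equivalent to a wedge of $r=2g+n-1$ circles.

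For the same reason $\Map(\Sigma,S^3)\simeq S^3\times(\Omega S^3)^r$. Thus the cohomology algebra is freely generated by its $r$-dimensional degree $2$ part and by the class $\xi$ of $\xi_x$, which does not depend on $x$.

We need explicit generators in degree $2$. They are the cocycles of Krichever and Novikov \cite{KN}. Since $\Sigma$ is affine, it carries a regular projective connection $R$. The Lie derivative of $R$ along $w=k\,\p_z$ is the quadratic differential
\[ \Lie_wR=(k'''+2Rk'+R'k)\,dz^2. \]
Write $\langle\cdot,\cdot\rangle$ for the pairing of vector fields with quadratic differentials, which takes values in $1$-forms. For $v=f\p_z$, put
\begin{align*}
c(v,w)&:=\tfrac12\big(\langle v,\Lie_wR\rangle-\langle w,\Lie_vR\rangle\big)\\
&\ =\Big(\tfrac12(fk'''-kf''')+R\,(fk'-kf')\Big)dz .
\end{align*}
Modulo exact forms, $c$ is a $2$-cocycle with values in $H^1_{dR}(\Sigma)$. Indeed, modulo exact forms the pairing is invariant, $c(v,w)$ equals $\langle v,\Lie_wR\rangle$, and $w\mapsto\Lie_wR$ is a $1$-cocycle. Adding a quadratic differential $Q$ to $R$ changes $c$ by the coboundary $\langle[v,w],Q\rangle$.

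The next lemma is also contained in \cite{Sk}. Given Theorem B, its proof is short.

\medskip

{\tt Lemma 2.} {\em The cocycle $c$ induces an isomorphism $H_2(\Vect(\Sigma))\to H^1_{dR}(\Sigma)$.}

\medskip

{\tt Proof.} The dimensions agree by Theorem B, so it suffices to prove surjectivity. For a vector field $v$ and a function $a$, the chain
\[ y=v\w a^3v-3\,av\w a^2v \]
is a cycle, since $[v,a^3v]=3a^2v(a)v=3[av,a^2v]$. For the same reason the terms with $R$ cancel in $c(y)$. In a local coordinate in which $v=\p_z$, we find
\[ c(y)=\tfrac12\Big((a^3)'''-3a(a^2)'''+3a^2a'''\Big)dz=3(a')^3dz. \]
Thus $c(y)=3\,v(a)^2\,da$.

Polarizing in $v$, we see that all the forms $v(a)w(a)\,da$ are values of $c$ on cycles. Their span is closed under multiplication by functions, and they have no common zero. So they span all regular $1$-forms on $\Sigma$. $\Box$

\medskip

Consequently, the components of $c$ together with $\xi_x$ freely generate $H^*(\Vect(\Sigma))$.

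\section{Families}

The modules $\w^j\g$ have infinite rank, so the usual theorems on cohomology and base change do not apply to them. We use the following standard substitute.

\medskip

{\tt Lemma 3.} {\em Let $F$ be a complex of flat modules over a Noetherian ring $\O$. If $F\otimes k(\mathfrak p)$ is acyclic for the residue field of every prime ideal $\mathfrak p$, then $F$ is acyclic.}

\medskip

{\tt Proof.} Suppose not, and let $I$ be maximal among the ideals for which $F\otimes\O/I$ is not acyclic. Then $F\otimes M$ is acyclic for every finitely generated module $M$ whose annihilator strictly contains $I$, as one sees by filtering $M$ with cyclic quotients.

The ideal $I$ is prime, since otherwise $\O/I$ would be an extension of two such modules. For $f\notin I$, the sequence
\[ 0\to\O/I\xrightarrow{f}\O/I\to\O/(I,f)\to 0 \]
shows that $f$ acts invertibly on the homology of $F\otimes\O/I$. So this homology coincides with that of $F\otimes k(I)$, which is zero. This is a contradiction. $\Box$

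\medskip

Return to the family over $S$. After passing to a smaller chart, we may assume that $H_{dR}$ is free and that $\C^\circ\to S$ has a section $x$. Since $\C^\circ$ is affine, it carries a relative projective connection $R$. The formulas of Section 4 define $\O$-linear cocycles on $\g$: the components $c_1,\dots,c_r$ of $c$, and $\xi_x$.

Let $G$ be the free graded-commutative $\O$-algebra on generators with these names. The cup products of the cocycles define a chain map
\[ \w^\bullet_\O\g\to G^* \]
to the graded dual of $G$, taken with the zero differential.

We claim that this map is a quasi-isomorphism over the residue field $k$ of every point of the scheme $S$, closed or not. The formation of $\g$, $H_{dR}$ and the cocycles commutes with base change. The field $k$ can be embedded into $\CC$ as an abstract field. After the corresponding extension of scalars, the claim becomes the conclusion of Section 4.

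Applying Lemma 3 to the cone, we conclude that the map is a quasi-isomorphism over $\O$. So the $N_j$ are free of finite rank and have the expected fibers, and $\bigoplus N_j^*=H^*(\g;\O)=G$.

It remains to identify the connection. Since $\A$ acts on cochains by derivations of the cup product, it suffices to do this for the generators.

Every vector field on $S$ has a lift $u\in\A$ tangent to the section $x$, because $\g$ surjects onto the relative tangent line along $x$. The Wronskian is defined intrinsically, and hence such a lift annihilates $\xi_x$. So $\xi$ is flat. By Theorem B, its values do not depend on the choice of $x$, and so it is a global section on $\M$.

The Lie derivative along $u\in\A$ induces on $H_{dR}$ the Gauss--Manin derivative $\nabla_{\bar u}$. Applying it to $\langle v,\Lie_wR\rangle$, we get the identity in $H_{dR}$:
\[ \nabla_{\bar u}\,c(v,w)=c([u,v],w)+c(v,[u,w])+\langle[v,w],\Lie_uR\rangle. \]
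Here $\Lie_uR$ is a relative quadratic differential, so the last term is a coboundary. Therefore the isomorphism $c:N_2\to H_{dR}$ is horizontal. It does not depend on $R$, and is thus defined globally on $\M$.

This completes the proof of Proposition 2.

\section{Transgression}

To prove Proposition 3, we show that both complexes are obtained from the de Rham complex of $\T$ in the same way: by adjoining the periods of a primitive of $c_1^2$, where $c_1$ is the Chern class of the tangent bundle to the curves. On $\tilde\S$ such a primitive exists because $c_1^2$ is the Euler class of the sum of two copies of this bundle. For $\P$ it is supplied by Bott's vanishing argument \cite{Bo}. This is a version for families of the usual mechanism behind Gelfand--Fuks theory \cite{BoS}.

Let $\pi:Y\to\T$ be the family of compact surfaces obtained from the punctured hyperbolic surfaces by removing the cusp neighborhoods of boundary length $1$. Let $T_\pi$ be the relative tangent bundle, $\nabla$ its Chern connection for the hyperbolic metric, and $\omega$ the curvature of $\nabla$.

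In this section $\Omega$ denotes smooth complex differential forms. We write $\pi_!\Omega_Y$ for the sheaf on $\T$ of forms supported, locally over $\T$, away from the boundary of $Y$. The interior of a fiber is diffeomorphic to $\Sigma$ and is a homotopy equivalent subset of it, and we identify their cohomology.

\medskip

{\tt The Koszul model.} Let $\K$ be the sheaf of graded-commutative $\Omega_\T$-algebras generated by symbols $x(\alpha)$, where $\alpha\in\pi_!\Omega_Y$. The symbol has degree $\deg\alpha+1$, and the only relation is its $\Omega_\T$-linearity in $\alpha$. The differential is
\[ d\,x(\alpha)=\int_\pi\omega^2\w\alpha\ -\ x(d\alpha). \]

\medskip

{\tt Lemma 4.} {\em The restriction to a point $s\in\T$ identifies the cohomology of the stalk $\K_s$ with the free graded-commutative algebra generated by $H^1_c(\Sigma)$ in degree $2$ and $H^2_c(\Sigma)$ in degree $3$.}

\medskip

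{\tt Proof.} Trivialize $Y$ over a ball around $s$. There $\omega^2=d\beta$, and the substitution $x(\alpha)\mapsto x(\alpha)-\int_\pi\beta\w\alpha$ removes the first term from the differential. So, locally, $\K$ is the symmetric algebra of the shifted dg module $\pi_!\Omega_Y$.

The complex of compactly supported forms on $\Sigma$ is homotopy equivalent to its cohomology by means of continuous linear operators. Applying them with parameters, we find that $\pi_!\Omega_Y$ is homotopy equivalent over $\Omega_\T$ to $\Omega_\T\otimes H^*_c(\Sigma)$. In characteristic zero, symmetric powers preserve homotopy equivalences. It remains to apply the Poincar\'e lemma. $\Box$

\medskip

{\tt The topological side.} Up to an equivariant fiberwise weak equivalence, we may take for $\tilde\S$ the space of smooth unit sections of $T_\pi\oplus T_\pi$ over the fibers of $Y$. It is a smoothly paracompact Fr\'echet manifold, and so de Rham's theorem holds on it and on its open subsets \cite{KM}. Thus $R\rho_*\CC$ is represented by $\rho_*\Omega_{\tilde\S}$.

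The form $\omega^2$ is a non-zero multiple of the Euler form of $T_\pi\oplus T_\pi$. The same multiple of the global angular form is a $\Gamma$-invariant $3$-form $\Theta$ on the sphere bundle, which satisfies $d\Theta=\omega^2$ and has a non-zero integral over the spheres. Let $\operatorname{ev}$ be the evaluation map from $\tilde\S\times_\T Y$ to the sphere bundle. By Stokes' formula,
\[ x(\alpha)\mapsto\int_\pi\operatorname{ev}^*\Theta\w\alpha \]
defines an equivariant homomorphism of dg algebras $\K\to\rho_*\Omega_{\tilde\S}$.

Over a point $s$, it sends $H^2_c(\Sigma)$ and $H^1_c(\Sigma)$ to the standard generators of the cohomology of $S^3\times(\Omega S^3)^r$. By Lemma 4, it is a quasi-isomorphism.

\medskip

{\tt The algebroid side.} Extend the scalars in $\A$ to holomorphic functions on $\T$, and consider its Dolbeault--Chevalley complex
\[ A^k=\bigoplus_{p+q=k}\mathcal{H}om_\O\big(\w^p\A,\Omega^{0,q}_\T\big). \]
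It is a sheaf of dg algebras over $\Omega_\T$.

By Lemma 1, $B_\bullet$ is a locally free resolution of $\O$ over $U(\A)$. The standard complex $U(\A)\otimes\w^\bullet\A$ is a projective resolution as well \cite{Ri}. So the complexes $\P$ and $A$ both compute $\mathcal{E}xt_{U(\A)}(\O,\O)$. The quasi-isomorphism between them is equivariant, since both map to the Dolbeault--Chevalley complex with coefficients in $\mathcal{H}om_\O(B_\bullet,\O)$. By Propositions 1 and 2, the restriction of cochains to the fiber of $\g$ at $s$ identifies the cohomology of the stalk $A_s$ with $H^*(\Vect(\Sigma))$.

Now pull the algebroid back to $Y$:
\[ \tilde\A:=\pi^*\A\times_{\pi^*T\T}TY. \]
The Dolbeault--Chevalley complex $\tilde A$ of $\tilde\A$ contains $\Omega_Y$. Integration along the fibers is a chain map $\pi_!\tilde A\to A$ of degree $-2$.

The elements of $\A$ are vector fields on $Y$. The pairs $(u,u)$ therefore span a subalgebroid $F\subset\tilde\A$, and $\tilde\A=F\oplus T_\pi$. The Lie derivative gives a flat holomorphic connection on $T_\pi$ along $F$. Extend it by $\nabla$ along the summand $T_\pi$, and by $\bar\p$ in the antiholomorphic directions. Call the result $\nabla'$, and its curvature $\omega'\in\tilde A^2$.

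The cochain $\omega'$ vanishes on $F\oplus T^{0,1}Y$, which has corank one. So it is locally divisible by a $1$-cochain, and $\omega'\w\omega'=0$. Thus the Chern--Simons cochain
\[ \eta:=(\nabla-\nabla')\w(\omega+\omega')\in\tilde A^3 \]
satisfies $d\eta=\omega^2$. As before, $x(\alpha)\mapsto\int_\pi\eta\w\alpha$ defines an equivariant homomorphism of dg algebras $\K\to A$.

We compute this homomorphism over a point $s$. There $\tilde A$ becomes the complex of cochains of $\Vect(\Sigma)$ with values in differential forms on the fiber, with the trivial action on the forms, and $\eta$ becomes a cocycle.

The class of this cocycle does not change if we replace $\nabla$ by another connection on the fiber, compatible with $\bar\p$. Indeed, the Chern--Simons form of two such connections is a $3$-form on a surface, and so vanishes. For the two corresponding connections $\nabla'$, the Chern--Simons form is a product of two cochains divisible by the same $1$-cochain, and vanishes too.

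So choose a nowhere vanishing holomorphic $1$-form $dz$ on the open Riemann surface $\Sigma$, and take the connection with $\nabla\p_z=0$. Let $\phi_j$ be the function-valued $1$-cochain $f\p_z\mapsto f^{(j)}$. Since $[f\p_z,\p_z]=-f'\p_z$, we have
\[ \nabla-\nabla'=\phi_1,\qquad \omega=0,\qquad \omega'=-d\phi_1=-(dz-\phi_0)\w\phi_2. \]
Hence
\[ \eta=dz\w\phi_1\w\phi_2-\phi_0\w\phi_1\w\phi_2. \]

Up to the sign, the second term is the Wronskian. So $H^2_c(\Sigma)$ is mapped onto the line spanned by $\xi$.

The value of the first term on the pair $f\p_z$, $k\p_z$ is
\[ (f'k''-k'f'')\,dz=-(fk'''-kf''')\,dz+d(fk''-kf''). \]
Modulo exact forms and coboundaries, this is $-2c$. By Lemma 2, the space $H^1_c(\Sigma)$ is mapped isomorphically onto $H^2(\Vect(\Sigma))$.

By Lemma 4 and Theorem B, the homomorphism $\K\to A$ is a quasi-isomorphism. We arrive at the equivariant quasi-isomorphisms
\[ \P\simeq A\ \longleftarrow\ \K\ \longrightarrow\ \rho_*\Omega_{\tilde\S}\simeq R\rho_*\CC. \]
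This proves Proposition 3, and with it the Main Theorem.

\section{Modular forms}

Let $g=n=1$. The elliptic involution acts on $L^h$ by $(-1)^h$, and on $\Sym^kH$ by $(-1)^k$. An operator between powers of $L$ of different parity must therefore vanish. The pentagonal complex splits into the summand $\O\to L^2$ and three-term complexes:
\begin{align*}
L&\to L^5\oplus L^7\to L^{15},\\
L^{12}&\to L^{22}\oplus L^{26}\to L^{40},\\
L^{35}&\to L^{51}\oplus L^{57}\to L^{77},\qquad\dots
\end{align*}
The $j$th of them, $j=1,2,3,\dots$, occupies the degrees $2j-1$, $2j$, $2j+1$, and its exponents have the parity of $j$.

Comparing parities with part (a) of the Main Theorem, we obtain the following description. In the $j$th complex, the cohomology in the middle is $\Sym^jH$, and the last operator is surjective on analytic sheaves. The kernel of the first operator is $\Sym^{j-2}H$, understood as $0$ for $j=1$.

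Each symmetric power is thus realized by differential equations on modular forms of positive weight. The classical realization uses instead the operator $L^{-k}\to L^{k+2}$, which relies on the identification of $L^2$ with the cotangent bundle of $\M_{1,1}$. The pentagonal realization needs no such identification, and this is why it exists in every genus.

\end{document}
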